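\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{physics}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PFN}{P_{\mathrm{FN}}}
\newcommand{\fret}{f_{\mathrm{retain}}}

\title{Detecting arbitrary errors in quantum multiplication via return validation at near-linear cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We present a form of auxiliary qubit return validation that detects arbitrary errors in a quantum multiplier, using asymptotically fewer gates than the multiplier itself. Checking the auxiliaries that a compiler already allocates has been reported to remove about 10\% of false negatives, but it is blind to phase errors. We add $O(\log n)$ measured auxiliaries to an $n$-bit multiplier. They store residues modulo a random prime $q$, and they control shifts of the operands by multiples of $q^{-1} \bmod 2^n$. The added circuit has $O(n\log\log n)$ gates. Whatever the noise in the multiplier, it passes undetected with probability $1/\mathrm{poly}(n)$, provided that the operands are spread over their range or that one of them is classical. Random masks extend this to all inputs, at a factor $1+o(1)$ in gate count for schoolbook multipliers that are later uncomputed. For schoolbook multipliers with a fixed expected number $\lambda$ of faults per shot, faults in the checks included, the false-negative and false-positive rates both fall as $n^{-1+o(1)}$. Ordinary return validation leaves a constant false-negative rate. The sampling overhead is at most $e^{\lambda+o(1)}$, the cost of discarding exactly the faulty shots. All results are analytical, and the gains are asymptotic in $n$.
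\end{abstract}

\section{Introduction}

Noise limits the size of the circuits that can be run without full error correction, and error mitigation relaxes this limit in exchange for more shots \cite{preskill,temme,cai}. If a shot contains $\lambda$ faults on average, probabilistic error cancellation (PEC) costs a factor of about $e^{4\lambda}$ in shots, whereas discarding exactly the faulty shots would cost $e^{\lambda}$. To approach the smaller figure, a check must notice almost every error while adding almost no gates. In this work, we construct such a check for integer multiplication.

Our starting point is the proposal of Kishony, Elazari, Cohen and Gazit \cite{source}. Compiled arithmetic uncomputes its intermediate results, so one can measure the auxiliaries and post-select on their return to $\ket{0}$. Their simulations show about 10\% fewer false negatives for a loss of about 1\% of the valid shots, and they note that the method has no bias-free limit. A simple example shows one obstacle. Suppose that $xy$ is computed, used and uncomputed with $x$ in superposition, and that a $Z$ error strikes one bit of $x$. Every auxiliary returns to $\ket{0}$, although the output may be orthogonal to the correct state. A constant fraction of the faults in a shift-and-add multiplier are of this kind.

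Existing remedies do not remove this obstacle cheaply. Coherent Pauli checks \cite{debroy,gonzales,vandenberg} and spacetime checks \cite{martiel} have low overhead on Clifford circuits, but the set of valid checks shrinks rapidly as non-Clifford gates are added \cite{martiel}. Symmetric channel verification \cite{scv} allows non-Pauli checks and detects the errors that break a supplied symmetry. Error filtration \cite{filtration} needs several calls to the noisy circuit. Error-detecting codes have been combined with return validation in adders \cite{nelson}, at the price of encoding every gate. Finally, one can cancel the undetected errors by PEC \cite{fischer,yuan}, which requires a model of them and pays the exponent $4$ on their rate.

Our idea is to use symmetries of multiplication that are much cheaper to apply than multiplication itself. Residues modulo a small random prime $q$ reveal wrong values. Wrong phases are revealed by interfering the runs on $x$ and on $x+s$, which requires adjusting the product by $sy$. For a generic shift $s$, this is another full multiplication. When $s$ is a small multiple of $q^{-1}\bmod 2^n$, however, it takes only multiplications and divisions by numbers of $O(\log q)$ bits. We prove that these shifts suffice to reveal every phase error, on average over the operands. Both tests end with auxiliaries that should return to $\ket{0}$. To our knowledge, this is the first check that detects arbitrary errors in a Toffoli-based multiplier at a vanishing relative cost in gates.

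Several ingredients are borrowed. Testing a product modulo a random prime is classical result checking \cite{freivalds,blumkannan}, and our masks adapt the self-corrector of Blum, Luby and Rubinfeld \cite{blr}. The shifts are an integer analogue of the shift-register small-bias sets of Alon, Goldreich, H{\aa}stad and Peralta \cite{aghp}. Catching every error with a small random family of checks is the principle of quantum authentication \cite{barnum}, and the layout of our circuit is that of Refs.~\cite{debroy,scv}. Our contribution is the family of checks, its near-linear implementation, and the error bounds.

\section{A Noise Model for Arithmetic Blocks}
\label{sec:model}

Let $N=2^n$. The operands $u=(x,y)\in\Z_N^2$ are stored as integers in $[0,N)$, and the product register $z$ has $2n$ qubits. A \emph{block} ideally maps $\ket{\alpha(u)}$ to $\ket{\beta(u)}$. For a forward block,
\begin{equation}
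\alpha(u)=(x,y,0),\qquad \beta(u)=(x,y,xy),
\end{equation}
and for an inverse block the two strings are exchanged. The ideal circuit is unitary and has output $\ket{\psi}$. It contains $L$ blocks, each of which receives a superposition of the strings $\alpha(u)$, possibly entangled with other qubits. Any gates and any ordinary return checks may appear between the blocks. We suppose:

\begin{itemize}
\item Each block is realized by an arbitrary linear map $V$ with $\norm{V}\le1$, acting on its $4n$ qubits and an environment. The environment starts in a fixed pure state, contains the workspace of the multiplier, and may persist from block to block.
\item The maps $V$ and the initial environment do not depend on our random choices.
\item Outside the blocks there are at most $K$ gates, preparations and measurements, including all those that we add. Each fails independently with probability at most $p$, and a failed operation may act arbitrarily. We write $\delta=pK$.
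\end{itemize}

The first item covers any quantum channel, followed if desired by return checks on the workspace. The errors in a block may therefore be coherent, correlated and of any weight, and we need no knowledge of them.

Let $\rho$ be the unnormalized state of the retained shots, averaged over all random choices. The retained fraction and the false-negative rate are
\begin{equation}
\fret=\Tr\rho,\qquad \PFN=\Tr\big[(1-\dyad{\psi})\rho\big].
\end{equation}
If $\ket{\psi}$ is a basis state, $\PFN$ is the probability of retaining a wrong answer. In general it counts phase errors as well. Under stochastic noise, we call a shot valid if its blocks ran without faults, and the false-positive rate is the probability of discarding a valid shot.

Finally, we call a block \emph{$C$-spread} if measuring its operands in the ideal run would give each value with probability at most $C$ times the uniform probability. A uniform superposition has $C=1$. If the circuit contains random masks, the probability is also taken over the masks. Section~\ref{sec:masks} uses this freedom to obtain $C=1$ for every input.

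\section{Constructing the Validation Circuit}
\label{sec:circuit}

Fix an integer $h$ with $5\le h\le n/2$, and set
\begin{equation}
Q=2^h,\qquad \varepsilon=3n/Q .
\end{equation}
For a shift $\sigma\in\Z_N^2$, write $(x',y')=(x,y)+\sigma \bmod N$ and define two permutations of all $4n$-bit strings,
\begin{align}
S_\sigma(x,y,z)&=(x',\,y',\,z),\\
T_\sigma(x,y,z)&=(x',\,y',\,z+x'y'-xy \bmod N^2).
\end{align}
Put $(A_\sigma,B_\sigma)=(S_\sigma,T_\sigma)$ for a forward block and $(A_\sigma,B_\sigma)=(T_\sigma,S_\sigma)$ for an inverse block. In both cases,
\begin{equation}
A_\sigma\ket{\alpha(u)}=\ket{\alpha(u+\sigma)},\qquad B_\sigma\ket{\beta(u)}=\ket{\beta(u+\sigma)}.
\label{eq:cov}
\end{equation}

For each block in each shot, we draw a uniformly random prime $q\in(Q,2Q)$ and a uniformly random $r\in\{0,1\}^{2n}$. Let $\bar q=q^{-1}\bmod N$. We allocate two shift registers $a,b$ of $2h$ qubits each and three residue registers of $h+1$ qubits each, all in $\ket{0}$. The validated block is the following sequence.

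\begin{enumerate}
\item Apply $Z^r=\bigotimes_i Z^{r_i}$ to the operand qubits.
\item Apply Hadamard gates to $a$ and $b$. Controlled on their values, apply $A_\sigma$ with $\sigma=(a\bar q,\,b\bar q)\bmod N$.
\item XOR $x\bmod q$ and $y\bmod q$ into the first two residue registers.
\item Run the block once.
\item Repeat step 3. XOR into the third residue register the value $(z-xy)\bmod q$ for a forward block, or $z\bmod q$ for an inverse block.
\item Apply $B_\sigma^{-1}$, controlled on $a$ and $b$, and then Hadamard gates to $a$ and $b$.
\item Apply $Z^r$ again. Measure the $7h+3$ auxiliaries, and retain the shot only if all outcomes are $0$.
\end{enumerate}

By Eq.~\eqref{eq:cov}, a run without faults performs the ideal block exactly and is always retained.

To count gates, let $M(h)\ge h$ be the size of a Boolean circuit for multiplying $O(h)$-bit integers. Schoolbook multiplication gives $M(h)=O(h^2)$, and Ref.~\cite{hvdh} gives $M(h)=O(h\log h)$.

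\begin{lemma}
\label{lem:cost}
The steps other than step 4 can be implemented exactly with $O(nM(h)/h)$ gates from $\{X,Z,H,\mathrm{CNOT},\mathrm{Toffoli}\}$ and $O(n+M(h))$ scratch qubits. The gate count is thus $O(nh)$ with schoolbook arithmetic and $O(n\log h)$ with fast arithmetic.
\end{lemma}

\begin{proof}
Call an integer long if it has $O(n)$ bits and short if it has $O(h)$ bits. Signs are handled separately. Long integers can be added, subtracted and compared with $O(n)$ gates \cite{cuccaro}. Two further operations cost $O(nM(h)/h)$ gates each.

To multiply a long integer by a short one, cut the long integer into $O(n/h)$ words as wide as the short one, and multiply each word. The products of the even-numbered words occupy disjoint bit positions, as do those of the odd-numbered words. One long addition finishes the product.

To divide a long integer by $q$, use long division in base $Q$. Each of the $O(n/h)$ steps divides some $w<2Q^2$ by $q$. With the classical constant $\nu=\lfloor 2Q^2/q\rfloor$, the number $\lfloor w\nu/(2Q^2)\rfloor$ equals $\lfloor w/q\rfloor$ or is one less. A step therefore needs two short multiplications and one correction.

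Each word operation is made reversible by computing it, copying out the result and clearing its workspace \cite{bennett}. The stored results occupy $O(n)$ qubits. They are erased after use by running the computation backwards.

Steps 3 and 5 now consist of divisions by $q$ and one short multiplication modulo $q$. For $S_\sigma$, we compute $a\bar q\bmod N$, add it to $x$, erase it, and do the same for $y$.

For $T_\sigma$, we shift one operand at a time. Shifting $x$ requires adding $dy$ to $z$, where $d=x'-x$ is a long integer with $\abs{d}<N$. Since $qd\equiv a\pmod N$ and $0\le a<Q^2\le N$, we have
\begin{equation}
qd=a+Nj,\qquad j=\lfloor qd/N\rfloor,\qquad \abs{j}\le q .
\end{equation}
Thus $j$ is short, and
\begin{equation}
dy=\frac{ay+N\,jy}{q}.
\end{equation}
We compute $d$, $j$ and $dy$ in turn with a constant number of the operations above, add $dy$ to $z$, erase the scratch values, and then shift $x$. The shift of $y$ is symmetric.
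\end{proof}

For inverse-polynomial $\varepsilon$ we have $h=O(\log n)$, so the check has $O(n\log\log n)$ gates. This is asymptotically smaller even than the $O(n\log n)$ multiplier of Ref.~\cite{hvdh}. It is also within a factor $O(\log\log n)$ of the minimum, because a check that leaves an operand qubit untouched cannot notice a $Z$ error on that qubit.

\section{Likelihood of an Undetected Error}
\label{sec:likelihood}

We first show that a single random prime serves both tests. The shift test will multiply a phase error of frequency $k$ by
\begin{equation}
\Gamma_q(k)=\frac{1}{Q^2}\sum_{a=0}^{Q^2-1}e^{2\pi i\,ak\bar q/N}.
\end{equation}

\begin{lemma}
\label{lem:prime}
(a) For every integer $d$ with $0<\abs{d}<N^2$, we have $\Pr_q(q\mid d)\le\varepsilon$.
(b) For every integer $k$ with $0<\abs{k}\le N/2$, we have $\E_q\abs{\Gamma_q(k)}^2\le\varepsilon$.
\end{lemma}

\begin{proof}
For $t\ge20.5$, the interval $(t,2t]$ contains more than $3t/(5\ln t)$ primes \cite[Corollary 3]{rosser}. The integer $d$ has fewer than $2n/h$ prime factors above $Q$. Hence
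\begin{equation}
\Pr_q(q\mid d)\le\frac{2n}{h}\cdot\frac{5h\ln2}{3Q}<\frac{2.32\,n}{Q},
\label{eq:div}
\end{equation}
which proves (a).

For (b), write $q\bar q=1+Nj$, and note that $q\nmid j$. Then
\begin{equation}
\theta:=\frac{k\bar q}{N}=\frac{kj+k/N}{q}.
\end{equation}
Suppose that $q\nmid k$. Then $q\nmid kj$, and $\abs{k/N}\le1/2$, so $\theta$ lies at distance at least $1/(2q)$ from the integers. It follows that $\abs{\sin\pi\theta}\ge1/q$, and summing the geometric series gives
\begin{equation}
\abs{\Gamma_q(k)}\le\frac{1}{Q^2\abs{\sin\pi\theta}}\le\frac{q}{Q^2}<\frac{2}{Q}.
\end{equation}
If $q\mid k$, we use $\abs{\Gamma_q(k)}\le1$ and Eq.~\eqref{eq:div}. In total, $\E_q\abs{\Gamma_q(k)}^2\le 2.32\,n/Q+4/Q^2\le\varepsilon$.
\end{proof}

Next we follow one block, assuming for now that the added operations do not fail. Let the environment enter in the possibly unnormalized state $e$. Define environment vectors $e_{v,u}$, $\phi(u)$ and $e'$ by
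\begin{equation}
V\big(\ket{\alpha(u)}\otimes e\big)=\sum_v\ket{v}\otimes e_{v,u},\qquad
\phi(u)=e_{\beta(u),u},\qquad e'=\E_u\,\phi(u),
\label{eq:env}
\end{equation}
where $v$ ranges over $4n$-bit strings and $\E_u$ is the uniform average. The terms with $v\ne\beta(u)$ are value errors. The dependence of $\phi(u)$ on $u$ describes all remaining errors, including dephasing. The vector $e'$ does not depend on $q$ or $r$.

\begin{lemma}
\label{lem:block}
Let a $C$-spread block receive its ideal input $\ket{\psi_{\rm in}}$ together with $e$, and let $\ket{\psi_{\rm out}}$ be its ideal output. The retained branch of the validated block is $\ket{\psi_{\rm out}}\otimes e'+\ket{\chi}$, where
\begin{equation}
\E\norm{\chi}^2\le C\varepsilon\big(\norm{e}^2-\norm{e'}^2\big).
\end{equation}
The expectation is over $q$, $r$ and any masks.
\end{lemma}

\begin{proof}
\emph{Residues.} The retained branch of steps 3--5 deletes from Eq.~\eqref{eq:env} the terms that fail the residue test. It maps $\ket{\alpha(u)}\otimes e$ to
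\begin{equation}
\ket{\beta(u)}\otimes\phi(u)+\omega_q(u),
\end{equation}
where $\omega_q(u)$ is the sum of the surviving terms with $v\ne\beta(u)$. Consider one such string $v=(x_1,y_1,z_1)$. If $x_1\ne x$, it survives only if $q\mid x_1-x$, and likewise for $y$. If both operands are correct, then $z_1$ differs from its correct value, and the term survives only if $q$ divides the difference. In each case Lemma~\ref{lem:prime}(a) applies. Since $\sum_v\norm{e_{v,u}}^2\le\norm{e}^2$, we obtain
\begin{equation}
\E_q\norm{\omega_q(u)}^2\le\varepsilon\big(\norm{e}^2-\norm{\phi(u)}^2\big).
\label{eq:value}
\end{equation}

\emph{Shifts.} Preparing $a,b$ in uniform superposition and projecting them back onto it averages the amplitudes over $a,b$. By Eq.~\eqref{eq:cov}, the retained branch of steps 2--6 maps $\ket{\alpha(u)}\otimes e$ to $\ket{\beta(u)}\otimes\bar\phi_q(u)+\bar\omega_q(u)$, where
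\begin{equation}
\bar\phi_q(u)=\E_{a,b}\,\phi(u+\sigma),\qquad
\bar\omega_q(u)=\E_{a,b}\,B_\sigma^{-1}\omega_q(u+\sigma).
\end{equation}
The permutation $B_\sigma^{-1}$ sends $\beta(u+\sigma)$ to $\beta(u)$, so $\bar\omega_q(u)$ has no component on $\ket{\beta(u)}$. For fixed $\sigma$, the point $u+\sigma$ is uniform when $u$ is. Convexity of the squared norm and Eq.~\eqref{eq:value} therefore give
\begin{equation}
\E_{q,u}\norm{\bar\omega_q(u)}^2\le\varepsilon\big(\norm{e}^2-\E_u\norm{\phi(u)}^2\big).
\label{eq:value2}
\end{equation}

Expand $\phi(u)=\sum_k\hat\phi(k)e^{2\pi i\,k\cdot u/N}$ over integer pairs $k\in(-N/2,N/2]^2$, so that $\hat\phi(0)=e'$. Passing from $\phi$ to $\bar\phi_q$ multiplies $\hat\phi(k)$ by $\Gamma_q(k_1)\Gamma_q(k_2)$. Both factors have modulus at most $1$, and $\Gamma_q(0)=1$. Parseval's identity and Lemma~\ref{lem:prime}(b) give
\begin{equation}
\E_{q,u}\norm{\bar\phi_q(u)-e'}^2\le\varepsilon\sum_{k\ne0}\|\hat\phi(k)\|^2
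=\varepsilon\big(\E_u\norm{\phi(u)}^2-\norm{e'}^2\big).
\label{eq:phase}
\end{equation}
The deviation from the ideal action on $\ket{\alpha(u)}$ is
\begin{equation}
R_q(u)=\ket{\beta(u)}\otimes\big(\bar\phi_q(u)-e'\big)+\bar\omega_q(u).
\end{equation}
Its two terms are orthogonal, so Eqs.~\eqref{eq:value2} and \eqref{eq:phase} add up to
\begin{equation}
\E_{q,u}\norm{R_q(u)}^2\le\varepsilon\big(\norm{e}^2-\norm{e'}^2\big).
\label{eq:avg}
\end{equation}

\emph{Superpositions.} Write $\ket{\psi_{\rm in}}=\sum_u\ket{\alpha(u)}\otimes\xi_u$, with $\xi_u$ a vector on the remaining qubits. The two applications of $Z^r$ cancel on the ideal term and leave
\begin{equation}
\ket{\chi}=Z^r\sum_u(-1)^{r\cdot u}R_q(u)\otimes\xi_u .
\end{equation}
Averaging over $r$ removes the cross terms, so $\E_r\norm{\chi}^2=\sum_u\norm{\xi_u}^2\norm{R_q(u)}^2$. The vectors $R_q(u)$ do not depend on the masks, and the mask average of $\norm{\xi_u}^2$ is at most $C/N^2$. Equation~\eqref{eq:avg} now gives the claim.
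\end{proof}

\section{Bias and Retention after Post-selection}
\label{sec:bias}

Let $e_0$ be the initial state of the environment, and let $e_j$ be obtained from $e_{j-1}$ by Eq.~\eqref{eq:env} for block $j$. We define $F=\norm{e_L}^2$. If each block meets a fresh environment, $F$ is the product of the process fidelities of the blocks. Indeed, a block with Kraus operators $V_i$ then multiplies $\norm{e}^2$ by $\sum_i\abs{\E_u\mel{\beta(u)}{V_i}{\alpha(u)}}^2$.

\begin{theorem}
\label{thm:main}
Suppose that all $L$ blocks are $C$-spread and are validated as in Section~\ref{sec:circuit}. Put $\eta=\sqrt{CL\varepsilon(1-F)}$. Then
\begin{equation}
\PFN\le\delta+\eta^2 .
\end{equation}
If $\eta<\sqrt F$ and $\delta<1$, then also $\fret\ge(1-\delta)(\sqrt F-\eta)^2$, and every observable $O$ with $\norm{O}\le1$ satisfies
\begin{equation}
\abs{\frac{\Tr(O\rho)}{\fret}-\expval{O}{\psi}}\le\frac{2\delta+4\eta}{\fret}.
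\label{eq:bias}
\end{equation}
Under stochastic noise, the false-positive rate is at most $\delta$.
\end{theorem}

\begin{proof}
First suppose that nothing fails outside the blocks, and let $\ket{\Phi}$ be the retained branch at the end of the circuit. Apply Lemma~\ref{lem:block} to the ideal term at each block in turn. This gives $\ket{\Phi}=\ket{\psi}\otimes e_L+\ket{\chi_{\rm tot}}$, where $\chi_{\rm tot}$ is the sum of the $L$ error vectors, each propagated through the rest of the circuit. Propagation does not increase norms. By the Minkowski and Cauchy--Schwarz inequalities,
\begin{equation}
\sqrt{\E\norm{\chi_{\rm tot}}^2}\le\sum_{j=1}^L\sqrt{C\varepsilon\big(\norm{e_{j-1}}^2-\norm{e_j}^2\big)}\le\sqrt{CL\varepsilon(1-F)}=\eta .
\label{eq:hybrid}
\end{equation}

For each setting of the random choices, let $\pi\in[1-\delta,1]$ be the probability that nothing fails outside the blocks. Then
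\begin{equation}
\rho=\E\big[\pi\,\Tr_{\rm env}\dyad{\Phi}\big]+\rho',\qquad \rho'\ge0,\quad\Tr\rho'\le\delta .
\end{equation}
The projector $1-\dyad{\psi}$ annihilates the ideal term, which gives the bound on $\PFN$. The triangle inequality gives
\begin{equation}
f_0:=\E\norm{\Phi}^2\ge(\sqrt F-\eta)^2,
\label{eq:f0}
\end{equation}
and $\fret\ge(1-\delta)f_0$.

For the bias, let $O'=O-\expval{O}{\psi}$. We have $\expval{O'}{\psi}=0$, $\norm{O'\psi}\le1$ and $\norm{O'}\le2$. Hence
\begin{equation}
\E\abs{\expval{O'}{\Phi}}\le 2\E\norm{\chi_{\rm tot}}+2\E\norm{\chi_{\rm tot}}^2\le4\eta .
\label{eq:cleanbias}
\end{equation}
Together with $\abs{\Tr(O'\rho')}\le2\delta$, this proves Eq.~\eqref{eq:bias}. Finally, a valid shot can be discarded only if an operation outside the blocks fails.
\end{proof}

The proof also allows blocks of different widths, with $\varepsilon$ the largest of their values $3n/Q$. The parameter $h$ sets the trade-off. Increasing it reduces $\eta$ exponentially, while the added gates, and with them $\delta$, grow only as $\log h$. The gate count of the multiplier does not enter $\delta$.

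\section{Selecting Masks for Arbitrary Inputs}
\label{sec:masks}

The circuit of Section~\ref{sec:circuit} needs the operands to be spread. On input $u_0$, it presents the block with at most $Q^5$ different operand pairs. A block that changes the sign of exactly those pairs corrupts, without being noticed, a superposition of $u_0$ with any $u_1$ that reaches none of them.

A uniformly random shift would solve this problem, but undoing it costs further multiplications \cite{blr}. We reduce that cost by cutting the operands into words and sharing one mask among all the words of an operand. Sharing is harmless because Theorem~\ref{thm:main} uses only the marginal distribution at each block.

\begin{theorem}
\label{thm:masks}
In each of the following cases, Theorem~\ref{thm:main} applies with $C=1$ for every input.
\begin{enumerate}
\item[(a)] One operand is a classical constant. The multiplier is run once, and $O(n)$ further operations are added to its validation.
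\item[(b)] The product is later uncomputed, and the operands are not modified in between. For $n=m\ell$ and $5\le h\le\ell/2$, the forward block and the inverse block are each replaced by $m^2+2m$ validated blocks of width $\ell$. Each replacement has $O(mn\log h)$ operations outside these blocks and uses $O(mn+M(h))$ additional qubits.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Replace $y$ by the constant $c\in[0,N)$, and omit the register $b$ and the residue of $y$. Lemmas~\ref{lem:cost} and \ref{lem:block} hold as before, with $u=x\in\Z_N$. Draw a classical mask $s$ uniformly from $[0,N)$, and apply $A_s$ before the validated block and $B_s^{-1}$ after it. The operand of the block is now uniform. The map $T_s$ adds $cs-\kappa Nc$ to $z$, where the bit $\kappa$ indicates whether $x+s\ge N$. Both $cs$ and $Nc$ are classical, so this takes $O(n)$ gates.

(b) Let $W=2^\ell$, and write $x=\sum_{i<m}x_iW^i$ and $y=\sum_{j<m}y_jW^j$. Draw classical masks $s,t$ independently and uniformly from $[0,W)$. Load them into registers, and compute
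\begin{equation}
\tilde x_i=(x_i+s)\bmod W,\qquad \tilde y_j=(y_j+t)\bmod W .
\end{equation}
Using validated blocks, compute and store the $m^2+2m$ products $\tilde x_i\tilde y_j$, $s\tilde y_j$ and $\tilde x_it$. The ideal distribution of $(x,y)$ does not depend on $s,t$. Each of these operand pairs is therefore uniform on $\Z_W^2$.

Let the bits $\kappa_i$ and $\kappa'_j$ indicate whether $\tilde x_i<s$ and $\tilde y_j<t$. Then $x_i=\tilde x_i-s+W\kappa_i$ and $y_j=\tilde y_j-t+W\kappa'_j$, so
\begin{equation}
x_iy_j=\tilde x_i\tilde y_j-s\tilde y_j-\tilde x_it+st+W\big(\kappa_iy_j+\kappa'_j(\tilde x_i-s)\big).
\end{equation}
Since $st$ is classical, each $x_iy_j$ follows from the stored values with $O(\ell)$ gates. For fixed $i$, the terms $x_iy_jW^{i+j}$ with even $j$ occupy disjoint bit positions, as do those with odd $j$. Thus $2m$ long additions write $xy$ into $z$, at a total cost of $O(mn)$ gates.

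We keep the stored values, $O(mn)$ qubits in all, until the product is to be uncomputed. We then reverse the procedure with the same $s,t$, using validated inverse blocks with fresh $q$ and $r$. Their operands are the same as before, so they are again uniform. All stored values are erased, and hence $\ket{\psi}$ does not depend on the masks. By Lemma~\ref{lem:cost}, the validations take $(m^2+2m)\,O(\ell\log h)=O(mn\log h)$ gates.
\end{proof}

If $m$ does not divide $n$, we pad the operands with zeros. The choice $m=1$ works for any multiplier and runs it three times. For a multiplier of quadratic size, larger $m$ brings this factor down to about $1+2/m$.

\section{Results for Gate-Level Noise}
\label{sec:results}

We now let every operation fail at the same rate, both inside and outside the blocks. We consider three strategies:
\begin{enumerate}
\item Ordinary return validation \cite{source}, optionally with coherent Pauli checks around the blocks.
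\item The validation of Section~\ref{sec:circuit}, with masks where needed.
\item The same validation, with PEC applied only outside the blocks.
\end{enumerate}

\subsection{The Floor of Ordinary Validation}

A coherent Pauli check around a forward block is a pair of Pauli operators $P,P'$, with $P$ acting on the operands, such that $P'U=UP$ for the ideal map $U:\ket{x,y}\mapsto\ket{x,y,xy}$. They are applied before and after the block, controlled by one auxiliary. For an inverse block, the construction is reversed in time.

\begin{proposition}
\label{prop:floor}
Let a circuit of $X$, CNOT and Toffoli gates act on a superposition of basis states. Protect it by any ordinary return checks and by any coherent Pauli checks around its blocks, and retain at least the shots in which all checks pass. Suppose that each of the $G_{\rm tot}$ gates is followed, independently with probability $p$, by a uniformly random nonidentity Pauli operator on its qubits. Suppose also that $G'$ of the arithmetic gates leave some qubit on which they act equally likely to be $0$ or $1$ in the ideal run. Then
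\begin{equation}
\PFN\ge\frac{G'p}{63}\,(1-p)^{G_{\rm tot}-1}.
\end{equation}
\end{proposition}

\begin{proof}
All the Pauli checks are diagonal. To see this, let $P$ flip the operands by the strings $s_x,s_y$, and let $P'$ flip the product register by $w$. Then $(x\oplus s_x)(y\oplus s_y)=xy\oplus w$ for all $x,y$. At $x=0$, this says that $s_x\cdot(y\oplus s_y)$ does not depend on $y$, so $s_x=0$. Symmetrically $s_y=0$, and then $w=0$.

Now suppose that the only fault is a $Z$ on the unbiased qubit after one of the $G'$ gates. These are $G'$ disjoint events, each of probability at least $(p/63)(1-p)^{G_{\rm tot}-1}$. The fault changes only the signs of basis states, so every check passes. The overlap of the output with $\ket{\psi}$ is the ideal expectation of that $Z$, which is $0$.
\end{proof}

A shift-and-add multiplier has $O(n^2)$ gates, of which at least $n^2$ are controlled by bits of $x$. If $x$ is uniform and $pG_{\rm tot}$ is a fixed constant, the first strategy therefore has $\PFN=\Omega(1)$ for all $n$. No choice of measurement locations or likelihood threshold removes this floor, as long as the all-zero outcome is retained.

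\subsection{False Positive and False Negative Rates}

Consider a circuit with $L$ blocks of $G(n)$ operations each and $O(Ln)$ other operations, which is enough for a constant number of additions, comparisons and maxima per block. Let $L$ and $G(n)$ be at most polynomial in $n$. Every operation fails independently with probability $p=\lambda/(LG(n))$, where $\lambda$ is fixed. We take $h=\lceil(\log_2n)^2\rceil$.

\begin{corollary}
\label{cor:rates}
As $n\to\infty$, the second strategy has the following performance.
\begin{enumerate}
\item[(a)] Suppose that $n\log\log n=o(G(n))$, and that each block is $\mathrm{poly}(n)$-spread or has a classical operand. Then the relative increase in operation count, the false-positive rate, the false-negative rate and the bias are all $O(n\log\log n/G(n))$. Moreover, $\fret\ge e^{-\lambda-o(1)}$.
\item[(b)] Suppose that $G(n)=gn^2+O(n)$ for a constant $g>0$, and that the products are uncomputed as in Theorem~\ref{thm:masks}(b), with $1\le m\le\log_2n$. For every input, the operation count grows by a factor $1+2/m+o(1)$. The false-positive rate, the false-negative rate and the bias are all $O(m\log\log n/n)$. Moreover, $\fret\ge e^{-\lambda(1+2/m)-o(1)}$.
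\end{enumerate}
\end{corollary}

\begin{proof}
Our choice of $h$ gives $\eta=n^{-\omega(1)}$ and $\log h=O(\log\log n)$. In case (a), Lemma~\ref{lem:cost} and Theorem~\ref{thm:masks}(a) give $K=O(Ln\log\log n)$. In case (b), Theorem~\ref{thm:masks}(b) gives $K=O(Lmn\log\log n)$, and each original block is replaced by blocks of total size
\begin{equation}
(m^2+2m)\,G(\lceil n/m\rceil)=(1+2/m)\,gn^2+O(mn).
\end{equation}
These counts give the stated overheads and the stated orders for $\delta=pK$. Both $\fret$ and $F$ are at least the probability that no operation fails. This probability has the stated exponential form and is bounded away from zero. The remaining claims follow from Theorem~\ref{thm:main}.
\end{proof}

For example, take a schoolbook multiplier and $m=\lceil\log_2\log_2n\rceil$. On every input, both error rates are $O((\log\log n)^2/n)$, the gate count grows by a factor $1+o(1)$, and the sampling overhead is at most $e^{\lambda+o(1)}$. For uniform operands, no masks are needed, and the false-negative rate is smaller than that of the first strategy by a factor $\Omega(n/\log\log n)$.

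\subsection{Removing the Residual Bias}

Apart from the negligible term $\eta$, the remaining bias comes from the operations outside the blocks. Suppose that each of them is subject to a known Pauli channel $(1-p_i)\mathcal I+p_i\mathcal P_i$, where $\mathcal P_i$ is a mixture of Pauli errors and $p_i\le p<1/2$. As usual in PEC \cite{temme}, we assume that Pauli corrections can be inserted without further noise. The noise in the blocks remains arbitrary and unknown. We sample the corrections from the inverse channel
\begin{equation}
\frac{1}{1-p_i}\sum_{k\ge0}\Big(\frac{-p_i}{1-p_i}\Big)^k\mathcal P_i^k .
\end{equation}
Its coefficients have absolute sum $1/(1-2p_i)$, and a term with $k\ge1$ is drawn with probability $p_i/(1-p_i)\le2p$. Each shot receives a signed weight $w$ with $\abs{w}\le\gamma=(1-2p)^{-K}$. Let $I\in\{0,1\}$ indicate that the shot is retained, and let $o\in[-1,1]$ be the outcome of an ideal measurement of $O$.

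\begin{corollary}
\label{cor:pec}
Assume the hypotheses of Theorem~\ref{thm:main}, with $\eta<\sqrt F$. As the number $S$ of shots grows, the estimator $\sum wIo/\sum wI$ converges to a value within $4\eta/f_0$ of $\expval{O}{\psi}$, where $f_0\ge(\sqrt F-\eta)^2$. Its asymptotic variance is at most
\begin{equation}
\frac{\gamma^2(f_0+12\delta)}{Sf_0^2}.
\end{equation}
\end{corollary}

\begin{proof}
In expectation, the weights cancel all the noise outside the blocks. Hence $\E[wI]=f_0$ and $\E[wIo]=\E\expval{O}{\Phi}$. Let $\bar o$ be the ratio of the second quantity to the first. Equations~\eqref{eq:f0} and \eqref{eq:cleanbias} give the first claim.

By the delta method, the asymptotic variance is $\E[w^2I(o-\bar o)^2]/(Sf_0^2)$. Shots with no fault outside the blocks and no inserted correction contribute at most $\gamma^2\,\E\expval{(O-\bar o)^2}{\Phi}\le\gamma^2f_0$ to the numerator. The other shots have probability at most $3\delta$ and contribute at most $4\gamma^2\cdot3\delta$.
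\end{proof}

In the setting of Corollary~\ref{cor:rates}, with $m\to\infty$ in case (b), we have $\gamma\to1$ and $\delta\to0$. The limiting bias is then smaller than any inverse polynomial in $n$, and the sampling overhead is still at most $e^{\lambda+o(1)}$. For comparison, PEC after error detection pays a factor $e^{4\lambda_u}$ to leading order on top of the cost of rejection, where $\lambda_u$ is the total rate of undetected faults \cite{fischer}. With the checks of Proposition~\ref{prop:floor}, $\lambda_u$ is a constant fraction of $\lambda$, and these faults must be characterized. Here the corresponding factor $\gamma^2$ tends to $1$, and the multiplier is never characterized.

\section{Discussion}

We have shown that return validation can detect all types of error in a quantum multiplier, once a few auxiliaries are added for that purpose. For circuits dominated by multiplication, the false-negative rate tends to zero, while the gate count and the sampling cost approach those of the bare circuit under perfect post-selection. Each test finishes immediately after its block, so it also supports the early abort proposed in Ref.~\cite{source}. Since Theorem~\ref{thm:main} places no bound on the noise in the blocks, it applies equally to a machine that reserves its most reliable operations for the checks.

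The result has several limits. The constants in Lemma~\ref{lem:cost} are large and have not been optimized, and we have performed no simulations. We claim no advantage for small instances such as the benchmark of Ref.~\cite{source}, or for circuits made only of additions and comparisons. At fixed $n$, faults in the checks contribute at first order in $p$ unless they are cancelled or encoded, whereas a fault-tolerant code suppresses them to higher order. The bias bound also carries a factor $1/\fret$, so it is useful only when $\delta\ll\fret$. Idle noise on the qubits of a running block is covered by the theorem, but idle noise elsewhere must be counted in $K$. This matters most for the word products stored in Theorem~\ref{thm:masks}(b).

It remains open whether the product of two quantum operands can be validated on all inputs with a single call to an arbitrary multiplier and a near-linear number of additional gates.

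\end{document}
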